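\documentclass[11pt]{article}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage{microtype}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathrm{X}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\perm}{\operatorname{Perm}}
\newcommand{\ideal}[1]{\langle #1\rangle}

\title{Univariate Ideal Membership for Low Rank Polynomials:\\ A Short Proof by Shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $I=\ideal{p_1(x_1),\ldots,p_n(x_n)}$ be a univariate ideal over a field
$\F$, and let $f$ be a polynomial in $r$ given linear forms, presented by an
arithmetic circuit. Arvind, Chatterjee, Datta and Mukhopadhyay proved that the
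value of $f\bmod I$ at a given point is computable in deterministic time
$d^{O(r)}\poly(n)$, where $d$ bounds the degrees of $f$ and the $p_i$.
\begin{itemize}
\item We give a short proof of their theorem, for all fields and all univariate
ideals. The algorithm is a one-line recurrence on polynomials in $r$ fixed
variables, and its correctness follows from one substitution. It replaces a
recursion that constructs a new change of variables at every level.
\item Combined with the identity test of Raz and Shpilka, the same recurrence
decides whether $f\in I$ deterministically in time $d^{O(r)}\poly(n)$.
\end{itemize}
\end{abstract}

\section{Introduction}\label{intro}

Let $\F$ be a field and write $\F[\X]=\F[x_1,\ldots,x_n]$. A \emph{univariate
ideal} has the form $I=\ideal{p_1(x_1),\ldots,p_n(x_n)}$, with each $p_i$ a
nonconstant polynomial in $x_i$ alone. Every $f\in\F[\X]$ is congruent modulo
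$I$ to exactly one polynomial whose degree in each $x_i$ is less than
$\deg(p_i)$. This is the \emph{remainder} $f\bmod I$, and it is zero precisely
when $f\in I$.

Remainders encode hard problems. For the ideal
$\ideal{x_1^k-1,\ldots,x_n^k-1}$, deciding whether a remainder is zero captures
graph $k$-colorability \cite{Alo99}. For $\ideal{x_1^2,\ldots,x_n^2}$,
evaluating a remainder captures the permanent, as one sees by expanding the
product below.

\begin{fact}\label{perm}
For $A\in\F^{n\times n}$, let $P_A=\prod_{i=1}^n\sum_{j=1}^n A_{ij}x_j$. Then
$P_A\bmod\ideal{x_1^2,\ldots,x_n^2}$ takes the value $\perm(A)$ at
$(1,\ldots,1)$.
\end{fact}

Barvinok \cite{Bar96} showed that permanents of rational matrices of fixed rank
can be computed in polynomial time. Arvind, Chatterjee, Datta and Mukhopadhyay
\cite{ACDM18} extended this to all fields, all univariate ideals and all
polynomials of fixed rank. Here $f$ has \emph{rank at most $r$} if
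$f\in\F[\ell_1,\ldots,\ell_r]$ for some linear forms $\ell_1,\ldots,\ell_r$.

\subsection{Our Results}

Our contribution is a simpler proof of their main theorem.

\begin{theorem}[{\cite[Theorem 1.3]{ACDM18}}]\label{main}
Let $\F$ be any field. Suppose we are given linear forms
$\ell_1,\ldots,\ell_r$, an arithmetic circuit $C$ of size $s$ computing
$f\in\F[\ell_1,\ldots,\ell_r]$, a univariate ideal
$I=\ideal{p_1(x_1),\ldots,p_n(x_n)}$, a bound $d$ on the degrees of
$f,p_1,\ldots,p_n$, and a point $\vec\alpha\in\F^n$. Then
$(f\bmod I)(\vec\alpha)$ can be computed deterministically with
$d^{O(r)}\poly(n,s)$ field operations.

Over $\Q$ it can be computed with $d^{O(r)}\poly(n,s,L)$ bit operations, given
a bound $L$ on the bit-size of the input numbers and of the coefficients of
$f$.
\end{theorem}

For polynomial-size circuits and efficient field arithmetic, this is time
$d^{O(r)}\poly(n)$. The field may be small, the $p_i$ may have repeated roots,
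and the internal gates of $C$ may have any degree.

The idea is as follows. Write $f=g(\vec a_1x_1+\cdots+\vec a_nx_n)$, where $g$
is a polynomial in $\vec z=(z_1,\ldots,z_r)$ and $\vec a_i\in\F^r$. When we
divide by $p_i(x_i)$, the terms $\vec a_jx_j$ with $j>i$ behave as constants.
We can therefore let $\vec z$ stand for their sum. This gives the whole
algorithm:
\[
g_0=g,\qquad
g_i(\vec z)=\bigl(g_{i-1}(\vec z+\vec a_ix_i)\bmod p_i(x_i)\bigr)\Big|_{x_i=\alpha_i},
\qquad
(f\bmod I)(\vec\alpha)=g_n(\vec 0).
\]

From \cite{ACDM18} we keep the idea of substituting $\alpha_i$ as soon as the
division by $p_i$ is done.\footnote{Our numbering and comparisons refer to the
arXiv text of \cite{ACDM18}. We have not examined the full text of the
conference and journal versions.} The algorithm there eliminates $r$ variables
at a time. At each level of its recursion it splits the current linear forms in
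two, selects a basis among their second parts, and extends that basis to an
invertible transformation of $\F^n$. It then divides in up to $2r$ variables
and transforms back to obtain new linear forms. Three lemmas
\cite[Lemmas 3.2--3.4]{ACDM18} show that the transformation exists and that
division is compatible with it and with partial evaluation. In our proof the
$z_j$ are placeholders, so it does not matter whether the forms they stand for
are independent. The transformations, the blocks of variables and the
recursion on linear forms all disappear. The bit-size analysis also becomes
direct, since the loop just multiplies a vector by $n$ explicit matrices.

The membership test in \cite{ACDM18} evaluates the remainder at a random point.
Because our recurrence is linear, the basis-pruning method of Raz and Shpilka
\cite{RS05} applies to it and removes the randomness.

\begin{theorem}\label{member}
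Given the input of Theorem~\ref{main} without the point $\vec\alpha$, we can
decide deterministically whether $f\in I$ within the same bounds.
\end{theorem}

Our tools are classical. Replacing the powers of a variable by a sequence of
scalars is the basic device of the umbral calculus \cite{RR78}. The recurrence
is the algebraic form of computing the expectation of a function of a sum of
independent random vectors, one summand at a time. It can also be read as a
read-once oblivious algebraic branching program for the remainder. In
characteristic zero, small programs of this kind are known for sums of powers
of linear forms, by Saxena's duality trick \cite{Sax08}, and more generally for
polynomials with a small space of partial derivatives; see Bhargava and Tengse
\cite{BT24}. Those two constructions use truncated exponential series, together
with interpolation or apolar ideals, and they divide by factorials. Shifting
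needs only the binomial theorem and works in every characteristic. For the
permanent it recovers Barvinok's formula (Section~\ref{permsec}).

\subsubsection*{Organization}
Section~\ref{prelim} fixes notation. Section~\ref{lowrank} contains the proof
of Theorem~\ref{main}, followed by the example of the permanent and the proof
of Theorem~\ref{member}. Bit-sizes over $\Q$ are treated in
Appendix~\ref{bits}.

\section{Preliminaries}\label{prelim}

Circuits are built from variables, constants and binary gates $+$ and $\times$.
For vectors $u,v$ of $r$ nonnegative integers we write $|v|=\sum_jv_j$,
$\vec z^{\,v}=\prod_jz_j^{v_j}$ and $\binom uv=\prod_j\binom{u_j}{v_j}$. The
inequality $v\le u$ is meant coordinatewise.

\subsubsection*{Remainders Modulo Univariate Ideals}

The remainder is computed monomial by monomial: $f\mapsto f\bmod I$ is the
linear map
\begin{equation}\label{rem}
x_1^{k_1}\cdots x_n^{k_n}\ \longmapsto\ \prod_{i=1}^n\bigl(x_i^{k_i}\bmod p_i\bigr).
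\end{equation}
Indeed, this map preserves classes modulo $I$, and its values have degree less
than $\deg(p_i)$ in each $x_i$. It also vanishes on $I$ and fixes every
polynomial with these degree bounds, which is why the remainder is unique.

Put $m_{i,k}=(x_i^k\bmod p_i)(\alpha_i)$. Let $E_i$ be the operation that
divides by $p_i$ and sets $x_i=\alpha_i$ in the remainder. That is, for
polynomials $c_k$ in any variables other than $x_i$,
\begin{equation}\label{E}
E_i\Bigl[\sum_k c_k\,x_i^k\Bigr]=\sum_k c_k\,m_{i,k}.
\end{equation}
Then
\begin{equation}\label{value}
(f\bmod I)(\vec\alpha)=E_n\cdots E_1[f],
\end{equation}
because both sides are linear in $f$ and send $x_1^{k_1}\cdots x_n^{k_n}$ to
$m_{1,k_1}\cdots m_{n,k_n}$.

\section{Remainders of Low Rank Polynomials}\label{lowrank}

\subsection{Proof of Theorem~\ref{main}}\label{proofsec}

The algebra $\F[\ell_1,\ldots,\ell_r]$ depends only on the span of the forms.
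So we may row-reduce them, discard zero forms and renumber the variables, after
which each $\ell_j$ is $x_j$ plus a form in $x_{r+1},\ldots,x_n$. Write
$f=g(\ell_1,\ldots,\ell_r)$. Setting $x_{r+1}=\cdots=x_n=0$ shows that
$g(\vec z)=f(z_1,\ldots,z_r,0,\ldots,0)$, and so $\deg(g)\le d$. Let
$\vec a_i\in\F^r$ list the coefficients of $x_i$ in $\ell_1,\ldots,\ell_r$.

The algorithm expands $g_0=g$ as a sum of monomials, computes
\begin{equation}\label{rec}
g_i(\vec z)=E_i\bigl[g_{i-1}(\vec z+\vec a_ix_i)\bigr]\qquad(i=1,\ldots,n),
\end{equation}
and outputs $g_n(\vec 0)$.

\subsubsection*{Correctness}

Let $\vec w_i=\sum_{j>i}\vec a_jx_j$. As $\vec w_i$ does not involve $x_i$,
substituting it for $\vec z$ commutes with $E_i$: the substitution acts only on
the coefficients $c_k$ in \eqref{E}. Making this substitution in \eqref{rec}
gives
\[
g_i(\vec w_i)=E_i\bigl[g_{i-1}(\vec w_{i-1})\bigr].
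\]
Since $g_0(\vec w_0)=f$ and $\vec w_n=\vec 0$, we get
$g_n(\vec 0)=E_n\cdots E_1[f]$. By \eqref{value}, this is the required value.

\subsubsection*{Running time}

Let $V$ be the space of polynomials in $\vec z$ of degree at most $d$. Its
dimension is $N=\binom{d+r}{r}\le(d+1)^r$. To expand $g$, run $C$ on
$(z_1,\ldots,z_r,0,\ldots,0)$, and at each gate drop all terms of degree
greater than $d$. Such terms never contribute to terms of lower degree, so the
output is $g$. Each gate costs $O(N^2)$ field operations.

By the binomial theorem, step $i$ of \eqref{rec} applies the linear map
$S_i:V\to V$ given by
\begin{equation}\label{matrix}
S_i(\vec z^{\,u})=\sum_{v\le u}\binom uv\,\vec a_i^{\,v}\,m_{i,|v|}\;\vec z^{\,u-v}.
\end{equation}
Each entry of this $N\times N$ matrix costs $\poly(r,d)$ operations. After the
initial row reduction, the total is $(s+n)N^2\poly(r,d)$, which is
$d^{O(r)}\poly(n,s)$.\footnote{If $d\ge2$ then $N\le d^{2r}$. If $d=1$ then
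$N=r+1\le n+1$.} The count of bit operations over $\Q$ is in
Appendix~\ref{bits}. \qed

\subsection{Permanents of Low Rank Matrices}\label{permsec}

If $A$ has rank $r$, then $P_A$ is a polynomial in the $r$ linear forms given
by a basis of the row space of $A$. Following Fact~\ref{perm}, take $p_i=x_i^2$
and $\alpha_i=1$. Then $m_{i,0}=m_{i,1}=1$ and $m_{i,k}=0$ for $k\ge2$. Hence
$S_i=1+\partial_{\vec a_i}$, where $\partial_{\vec a_i}$ is the formal
derivative in the direction $\vec a_i$. As $g$ is homogeneous of degree $n$,
the output of the algorithm is
\[
\perm(A)=\partial_{\vec a_n}\cdots\partial_{\vec a_1}\,g .
\]
The right side is the apolar pairing of $g$ with
$\prod_i(\vec a_i\cdot\vec z)$, on which Barvinok's algorithm \cite{Bar96} is
based. Thus \eqref{rec} extends his formula to all univariate ideals.

\subsection{Deterministic Membership Testing}

\begin{proof}[Proof of Theorem~\ref{member}]
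The proof of the identity $g_n(\vec 0)=E_n\cdots E_1[f]$ is valid for any
scalars $m_{i,k}$ in \eqref{E}. For $0\le e<\deg(p_i)$, let $S_{i,e}$ be the
map \eqref{matrix} obtained when $m_{i,k}$ is the coefficient of $x_i^e$ in
$x_i^k\bmod p_i$. By that identity and \eqref{rem}, the coefficient of
$x_1^{e_1}\cdots x_n^{e_n}$ in $f\bmod I$ is
\[
(S_{n,e_n}\cdots S_{1,e_1}\,g)(\vec 0).
\]
We test whether all these numbers are zero as in \cite{RS05}. Put $B_0=\{g\}$,
and let $B_i$ be a maximal linearly independent subset of
$\{S_{i,e}\,h : h\in B_{i-1},\ 0\le e<\deg(p_i)\}$. By induction, $B_i$ has the
same span as the set of all polynomials $S_{i,e_i}\cdots S_{1,e_1}\,g$. So
$f\in I$ if and only if $h(\vec 0)=0$ for every $h\in B_n$. Since $|B_i|\le N$,
each of the $n$ rounds computes at most $dN$ vectors of length $N$ and performs
Gaussian elimination on them.
\end{proof}

\appendix

\section{Bit Complexity over $\Q$}\label{bits}

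We assume that the input numbers and the coefficients of $f$ have numerators
and denominators of absolute value at most $2^L$. Some bound on the
coefficients is needed, since repeated squaring can produce an answer with
exponentially many bits.\footnote{In \cite[Appendix A]{ACDM18} the bound is
placed on the coefficients of a polynomial $h$ with
$f=h(\ell_1,\ldots,\ell_r)$. That case is covered too. A coefficient of $f$ is
a sum of at most $\binom{d+r}{r}$ terms, each a coefficient of $h$ times a
coefficient of a product of at most $d$ of the forms. So it suffices to replace
$L$ by $d^{O(r)}\poly(n,L)$.} Gaussian elimination over $\Q$ takes polynomially
many bit operations \cite{Edm67}. Two steps remain to be checked.

\subsubsection*{Expanding the circuit}

Internal gates of $C$ may have very large coefficients that later cancel. We
avoid them by the standard method of rational reconstruction.

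\begin{fact}[\cite{WGD82}]\label{reconstruct}
Let $a/b$ be a fraction in lowest terms with $|a|,|b|<\sqrt{M/2}$ and
$\gcd(b,M)=1$. Given $M$ and $ab^{-1}\bmod M$, the extended Euclidean algorithm
recovers $a/b$ in time $\poly(\log M)$.
\end{fact}

Let $\Delta$ be the product of the positive denominators of the constants in
$C$, and put $M=2^{2L+1}\Delta+1$. All coefficients that arise in the expansion
lie in $\Z[1/\Delta]$, and $\Delta$ is invertible modulo $M$. So we can carry
out the expansion modulo $M$. The coefficients of $g$ are among those of $f$,
and Fact~\ref{reconstruct} recovers them from their residues.

\subsubsection*{Running the recurrence}

Consider $t$ rational matrices with at most $K$ rows and columns, whose entries
have numerators and denominators of absolute value at most $2^b$. Let $D$ be
the product of all their denominators. Then $D^t$ times the product of the
matrices is an integer matrix with entries of absolute value at most
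$(KD2^b)^t$. Hence the product has bit-size $\poly(t,K,b)$.

Apply this first to the powers of the companion matrix of $p_i$, which give
$x_i^k\bmod p_i$ for $k\le d$. It follows that the $m_{i,k}$, and with them the
matrix entries in \eqref{matrix}, are computable with $\poly(n,d,L)$ bit
operations. Apply it again to $g_i=S_i\cdots S_1\,g$, with $g$ as a column
vector. Every number in the recurrence then has $\poly(n,d,N,L)$ bits. The same
holds for the vectors $S_{i,e_i}\cdots S_{1,e_1}\,g$ in the membership test.
This gives the bound $d^{O(r)}\poly(n,s,L)$ in Theorems~\ref{main}
and~\ref{member}.

\end{document}
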